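\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!55!black,citecolor=blue!55!black,urlcolor=blue!65!black]{hyperref}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}

\title{Product Configurations and the Geproci Property in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite set spanning $\PP^n$ is geproci if its projection from a general point is a complete intersection. Chiantini, Farnik, Favacchio, Harbourne, Migliore, Szemberg and Szpond proved, by an iterated lifting, that in positive characteristic each $\PP^n$ with $n\geq3$ contains infinitely many projectively inequivalent geproci sets. We give a direct proof. If $X$ is a non-collinear set of $q\leq N=p^e$ points in the affine plane, then $X\times\FF_N^{\,n-2}$ is geproci of type $(q,N,\ldots,N)$, and the equations of its projection can simply be written down. The argument needs no induction and no regularity estimate, and it is the same for every prime $p$. The degrees of the equations do not grow with $n$. We also obtain short proofs of the lifting theorem of those authors and of their characterization of geproci Artin--Schreier configurations in $\PP^3$.
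\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $K$ of characteristic $p>0$ and a power $N=p^e$ with $e\geq1$, and let $\FF_N\subset K$ be the set of roots of $t^N-t$. A finite set $Z$ spanning $\PP^n$, where $n\geq3$, is \emph{geproci of type $(d_1,\ldots,d_{n-1})$} if the ideal of its image in $\PP^{n-1}$ under projection from a general point is generated by $n-1$ forms of degrees $d_1,\ldots,d_{n-1}$. This note concerns the existence of such sets for all $n$.

The subject began in $\PP^3$ over the complex numbers, with a question of Polizzi and the grids pointed out by Panov; see \cite{ChiantiniMigliore2021,POLITUSbook} for the theory and \cite{Survey} for its history. Kettinger \cite{Kettinger2024} found new examples in $\PP^3$ in positive characteristic, where the additivity of the Frobenius map produces cones with a general vertex. The first examples with $n\geq4$ are due to Chiantini, Farnik, Favacchio, Harbourne, Migliore, Szemberg and Szpond \cite{Source}. Their main existence result \cite[Theorem~4.7]{Source} says that there are infinitely many geproci sets in $\PP^n_K$ for each $n\geq3$.

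The proof in \cite{Source}, which is also the one presented in the recent survey \cite[Section~3.5]{Survey}, raises the dimension one step at a time. Each step forms a cone over the set already constructed and puts an affine copy of a finite field on every line of the cone. The new equation comes from interpolation on the projection of the whole previous set. Its degree must therefore exceed the regularity of that projection, and the finite field has to grow at every step. The resulting induction is carried out separately for odd $p$ and for $p=2$.

We show that a single product does the job. For a non-collinear set $X\subset K^2$ of $q\leq N$ points, the set
\[
X\times\FF_N^{\,n-2}\ \subset\ K^n\ \subset\ \PP^n
\]
is geproci of type $(q,N,\ldots,N)$; see Proposition~\ref{prop:product}. The point is that each of the last $n-2$ coordinates can be given an equation involving only itself and the first two coordinates. These equations do not interact, and the only interpolation needed is at $q$ points of $\PP^1$, whatever the value of $n$. Letting $N$ vary gives the existence result, Theorem~\ref{thm:existence}. The examples are also much smaller: for odd $p$ one can take $3p^{n-2}$ points, against $3p^{(n-1)(n-2)/2}$ in \cite[Proposition~4.5]{Source}.

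The idea of cutting out copies of $\FF_N$ by a form $y^N-My+Q$ with interpolated coefficients, and the observation that such copies are preserved by projection, come from \cite[Section~2]{Source}. For $n=3$ our sets are among those of \cite[Proposition~3.1]{Source}. What is added here is the product, which removes the iteration. No result of \cite{Source} is used in the proofs.

Section~\ref{sec:products} contains the complete proof of the existence theorem. The next two sections are not needed for it; they recover the other two theorems of \cite{Source}. In Section~\ref{sec:lifting} we run the same computation over a more general base, which gives the lifting theorem for any number of dimensions at once. In Section~\ref{sec:P3} we treat Artin--Schreier configurations in $\PP^3$, where a specialization in Lagrange's formula replaces the Vandermonde argument of \cite{Source}. Section~\ref{sec:questions} records two questions.

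\section{Product configurations in every dimension}\label{sec:products}

We regard $K^n$ as the standard affine chart of $\PP^n$. Since this chart is open and dense, it is enough to consider centers of projection $u\in K^n$. Projection from $u$ to the hyperplane at infinity is the map
\[
\pi_u(z)=[z_1-u_1:\cdots:z_n-u_n]\in\PP^{n-1},
\]
and we write $y_1,\ldots,y_n$ for the coordinates on the target.

The only outside result we need is B\'ezout's theorem, in the following standard form; see \cite[Section~III.3]{EH} and \cite[Chapter~18]{Eisenbud}. If $n-1$ forms of positive degrees $d_1,\ldots,d_{n-1}$ have finitely many common zeros in $\PP^{n-1}$, then they generate a saturated ideal and define a scheme of length $d_1\cdots d_{n-1}$. In particular, if they have exactly $d_1\cdots d_{n-1}$ common zeros, then they generate the ideal of this set of points.

\begin{proposition}\label{prop:product}
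Let $n\geq3$, and let $X\subset K^2$ be a non-collinear set of $q\leq N$ points. Then $Z=X\times\FF_N^{\,n-2}\subset\PP^n$ is geproci of type $(q,N,\ldots,N)$.
\end{proposition}

\begin{proof}
The set $Z$ spans $\PP^n$, because $X$ is not collinear and $0,1\in\FF_N$. Take any $u\in K^n$ such that $(u_1,u_2)$ lies on no line joining two points of $X$. The vectors $w_x=x-(u_1,u_2)$, for $x\in X$, are then nonzero and pairwise non-proportional. Hence
\[
\pi_u(Z)=\bigl\{[w_x:a_3-u_3:\cdots:a_n-u_n]\ \big|\ x\in X,\ a_3,\ldots,a_n\in\FF_N\bigr\}
\]
consists of $qN^{n-2}$ distinct points.

Let $G\in K[y_1,y_2]$ be the form of degree $q$ whose zeros in $\PP^1$ are the points $[w_x]$. Since $N-1\geq q-1$, Lagrange interpolation gives forms $A,B\in K[y_1,y_2]$ of degrees $N-1$ and $N$ with $A(w_x)=B(w_x)=1$ for all $x\in X$. Define forms of degree $N$ by
\begin{equation}\label{eq:F}
F_i=y_i^N-Ay_i+(u_i^N-u_i)B,\qquad i=3,\ldots,n.
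\end{equation}

We find the common zeros of $G,F_3,\ldots,F_n$ in $\PP^{n-1}$. Where $y_1=y_2=0$ we have $F_i=y_i^N$, so there are none of this kind. Any other zero of $G$ can be scaled so that $(y_1,y_2)=w_x$ for some $x\in X$, and then
\[
F_i=y_i^N-y_i+u_i^N-u_i=(y_i+u_i)^N-(y_i+u_i).
\]
This vanishes exactly when $y_i+u_i\in\FF_N$. So the common zeros are precisely the $qN^{n-2}$ points of $\pi_u(Z)$, and by B\'ezout's theorem $G,F_3,\ldots,F_n$ generate the ideal of $\pi_u(Z)$.
\end{proof}

The main theorem of \cite{Source} follows at once.

\begin{theorem}\label{thm:existence}
Over any algebraically closed field of characteristic $p>0$, each $\PP^n$ with $n\geq3$ contains infinitely many geproci sets, no two of which are projectively equivalent.
\end{theorem}

\begin{proof}
For every $N=p^e\geq3$, the set $\{(0,0),(1,0),(0,1)\}\times\FF_N^{\,n-2}$ is geproci by Proposition~\ref{prop:product}. It has $3N^{n-2}$ points, so different values of $N$ give inequivalent sets.
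\end{proof}

\begin{example}\label{ex:triangle}
For $q=3$ the interpolation can be done by inspection. After a linear change of $y_1,y_2$, the three vectors $w_x$ are $(1,0)$, $(0,1)$ and $(\alpha,\beta)$, with $\alpha\beta\neq0$. Then $G=y_1y_2(\beta y_1-\alpha y_2)$, and for $A$ and $B$ we may take
\[
y_1^d+y_2^d+\frac{1-\alpha^d-\beta^d}{\alpha^{d-1}\beta}\,y_1^{d-1}y_2
\]
with $d=N-1$ and $d=N$. In characteristic $3$, the choice $N=3$ gives a geproci set of type $(3,\ldots,3)$ in every $\PP^n$. In $\PP^6$ it has $243$ points, while the set of \cite[Proposition~4.5]{Source} has $177147$.
\end{example}

\begin{remark}\label{rem:types}
The coordinates $y_3,\ldots,y_n$ are treated independently in the proof, so each may have its own field. If $N_3,\ldots,N_n\geq q$ are powers of $p$, then using $N_i$ in the definition of $F_i$ (and of its $A$ and $B$) shows that $X\times\FF_{N_3}\times\cdots\times\FF_{N_n}$ is geproci of type $(q,N_3,\ldots,N_n)$. This includes the types $(3,p,\ldots,p^{n-2})$ for odd $p$ and $(3,4,\ldots,2^{n-1})$ for $p=2$ obtained in \cite[Propositions~4.5 and~4.6]{Source}.
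\end{remark}

\section{Lifting by several dimensions at once}\label{sec:lifting}

Following \cite{Source}, we call a set $C=\beta+\lambda\FF_N\subset K$, with $\lambda\neq0$, an \emph{Artin--Schreier orbit}. It is the set of roots of
\[
(t-\beta)^N-\lambda^{N-1}(t-\beta)=t^N-\mu t+\nu,
\]
where $\mu=\lambda^{N-1}\neq0$ and $\nu\in K$. A translate of $C$ is again an orbit, and it has the same coefficient $\mu$.

An \emph{$\FF_N$-Artin--Schreier configuration} in $\PP^{m+1}$ consists of one orbit on each of finitely many lines through a point $O$, with $O$ serving as the point at infinity of each line. Choose a hyperplane at infinity which contains $O$ but none of the lines, and let $O$ be the direction of the last coordinate axis. The configuration then takes the form
\begin{equation}\label{eq:AS}
Z=\bigcup_{x\in X}\{x\}\times C_x,
\end{equation}
where each $C_x$ is an orbit and $X\subset K^m$ is the image of the lines under projection from $O$. In these coordinates, \cite[Theorem~4.2]{Source} is the case $n=m+1$ of the next statement.

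\begin{theorem}\label{thm:lifting}
Let $2\leq m<n$, and let $X\subset K^m$ be a finite set spanning $\PP^m$. Assume that the general projection of $X$ is a complete intersection of type $(d_1,\ldots,d_{m-1})$ which imposes independent conditions on forms of degree $N-1$. Then, for any Artin--Schreier orbits $C_{x,i}$, the set
\[
Z=\bigcup_{x\in X}\{x\}\times C_{x,m+1}\times\cdots\times C_{x,n}\subset\PP^n
\]
is geproci of type $(d_1,\ldots,d_{m-1},N,\ldots,N)$.
\end{theorem}

\begin{proof}
Since $X$ spans $\PP^m$ and each orbit has at least two points, $Z$ spans $\PP^n$. Let $u\in K^n$ be general, and put $w_x=x-(u_1,\ldots,u_m)$. The points $[w_x]$ form a general projection of $X$. They are therefore distinct, there are $d_1\cdots d_{m-1}$ of them, and they are cut out by forms $G_1,\ldots,G_{m-1}\in K[y_1,\ldots,y_m]$ of degrees $d_1,\ldots,d_{m-1}$.

Let $t^N-\mu_{x,i}t+\nu_{x,i}$ be the equation of the orbit $C_{x,i}-u_i$. Forms of degree $N-1$ take arbitrary values at the $w_x$ by assumption. So do forms of degree $N$, as one sees by multiplying by a linear form vanishing at no $w_x$. Choose $M_i,Q_i\in K[y_1,\ldots,y_m]$ of degrees $N-1$ and $N$ with $M_i(w_x)=\mu_{x,i}$ and $Q_i(w_x)=\nu_{x,i}$, and put
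\[
F_i=y_i^N-M_iy_i+Q_i,\qquad i=m+1,\ldots,n.
\]
The $F_i$ have no common zero with $y_1=\cdots=y_m=0$. Any other common zero of the $G_j$ can be scaled so that $(y_1,\ldots,y_m)=w_x$, and there $F_i=0$ means that $y_i\in C_{x,i}-u_i$. Thus the $G_j$ and the $F_i$ vanish together exactly at the $d_1\cdots d_{m-1}N^{n-m}$ points of $\pi_u(Z)$, and B\'ezout's theorem applies.
\end{proof}

\begin{example}\label{ex:four}
Let $X\subset K^3$ be a set of four non-coplanar points. Its general projection has no three points on a line, so it is a complete intersection of two conics and imposes independent conditions in every degree at least $2$. Hence for $N\geq3$ and $n\geq4$ the set $X\times\FF_N^{\,n-3}$ is geproci of type $(2,2,N,\ldots,N)$. The case $n=4$ is in \cite[Example~4.3]{Source}.
\end{example}

\begin{remark}\label{rem:regularity}
Let $Z_n=X\times\FF_N^{\,n-2}$ be as in Proposition~\ref{prop:product}. Then $Z_{n+1}=Z_n\times\FF_N$ is an Artin--Schreier configuration on a cone over $Z_n$, but the one-step lifting theorem does not apply to it. Indeed, a reduced complete intersection of points of type $(d_1,\ldots,d_{n-1})$ imposes independent conditions in degree $d$ only if $d\geq\sum_i(d_i-1)$. For the projection of $Z_n$ this sum is $q-1+(n-2)(N-1)$, which exceeds $N-1$. The sharpness of the regularity bound is the subject of \cite[Question~6.3]{Source}. We see that, for suitably chosen orbits, a fixed number $N$ of points on each line suffices at every step, although the regularity tends to infinity.
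\end{remark}

\section{Artin--Schreier configurations in \texorpdfstring{$\PP^3$}{P3}}\label{sec:P3}

For $m=2$, the hypothesis of Theorem~\ref{thm:lifting} says that $|X|\leq N$. To see that this bound is necessary in $\PP^3$, we use the following lemma, which takes the place of \cite[Lemma~3.2]{Source}.

\begin{lemma}\label{lem:Lagrange}
Let $x_0,\ldots,x_N\in K^2$ be distinct and not all collinear, and let $\mu_0,\ldots,\mu_N\in K$. Suppose that for every $v$ in a nonempty open set $U\subset K^2$ there is a binary form $M$ of degree $N-1$ with $M(x_j-v)=\mu_j$ for all $j$. Then $\mu_0=0$.
\end{lemma}

\begin{proof}
We may assume that $x_0=0$ and that $U$ misses the lines joining two of the points. Write $[a,b]$ for the determinant of $a,b\in K^2$. Fix $v\in U$. For all but finitely many $\varepsilon\in K$ we have $\varepsilon v\in U$, and then Lagrange's formula with nodes $w_j=x_j-\varepsilon v$, $1\leq j\leq N$, evaluated at $w_0=-\varepsilon v$, gives
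\[
\mu_0=\sum_{j=1}^N\mu_j\prod_{k\neq0,j}\frac{[w_0,w_k]}{[w_j,w_k]}
=\sum_{j=1}^N\mu_j\prod_{k\neq0,j}\frac{\varepsilon\,[x_k,v]}{[x_j,x_k]+\varepsilon\,[x_k-x_j,v]}.
\]
This is therefore an identity of rational functions in $\varepsilon$. A factor on the right is constant if $[x_j,x_k]=0$, and it vanishes at $\varepsilon=0$ otherwise. Each product has a factor of the second kind, since the points do not all lie on the line $Kx_j$. Setting $\varepsilon=0$ gives $\mu_0=0$.
\end{proof}

We can now reprove \cite[Theorem~3.4]{Source}. The reduction to an interpolation condition on the coefficients $\mu$ follows the original proof.

\begin{theorem}\label{thm:P3}
An $\FF_N$-Artin--Schreier configuration $Z$ on $q$ concurrent lines spanning $\PP^3$ is geproci of type $(q,N)$ exactly when $q\leq N$.
\end{theorem}

\begin{proof}
Write $Z$ as in \eqref{eq:AS}, with $X\subset K^2$ a non-collinear set of $q$ points. If $q\leq N$, apply Theorem~\ref{thm:lifting} with $m=2$ and $n=3$.

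Suppose that $q>N$ and that, for general $u\in K^3$, the ideal of $\pi_u(Z)$ is generated by forms $F$ and $H$ of degrees $N$ and $q$. Put $w_x=x-(u_1,u_2)$. The line through $[w_x:0]$ and $[0:0:1]$ meets $\pi_u(Z)$ in a reduced scheme of $N$ points. If $F$ vanished on this line, that scheme would be cut out on it by $H$ alone, which is impossible as $q>N$. So $F(w_x,t)$ is a nonzero polynomial of degree at most $N$ vanishing on $C_x-u_3$, that is,
\[
F(w_x,t)=c\,(t^N-\mu_xt+\nu_x),\qquad c\neq0.
\]
Here $\mu_x\neq0$ does not depend on $u$, and $c$ is the coefficient of $y_3^N$ in $F$, so it does not depend on $x$. Write the coefficient of $y_3$ in $F$ as $-cM$, where $M\in K[y_1,y_2]$ is a form of degree $N-1$. Then $M(w_x)=\mu_x$ for all $x\in X$. Such a form exists for general $(u_1,u_2)$, so Lemma~\ref{lem:Lagrange}, applied to $N+1$ points of $X$ which are not all collinear, shows that some $\mu_x$ is zero. This is a contradiction.
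\end{proof}

\section{Further directions}\label{sec:questions}

\subsection{The smallest geproci sets}
The general projection of a geproci set in $\PP^n$ spans $\PP^{n-1}$, so all its degrees $d_i$ are at least $2$ and the set has at least $2^{n-1}$ points. Example~\ref{ex:four} gives $4p^{n-3}$ points for odd $p$ and $4^{n-2}$ points for $p=2$. In a fixed positive characteristic, the least possible size therefore grows exponentially with $n$.

\begin{question}
What is the least number of points of a geproci set in $\PP^n_K$? Is it bounded by $c^n$ for a constant $c$ independent of $p$?
\end{question}

\subsection{Characteristic zero}
Our equations depend on the identity $(y+u)^N=y^N+u^N$, and they say nothing about characteristic zero. As far as we know, the following question from \cite{Source} is still open; see also \cite[Section~3.5]{Survey}.

\begin{question}
Is there a geproci set in $\PP^n_{\mathbb C}$ for some $n\geq4$?
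\end{question}

\end{document}
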